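# Sorting the Prices: A Short Proof of Near-Optimal Pricing for Laminar Bayesian Online Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian online selection, a seller decides on the spot which buyers to serve, knowing only the distributions of future values. Anari, Niazadeh, Saberi and Shameli gave polynomial-time approximation schemes (PTAS) for the optimum online policy in two settings: laminar matroids of constant depth, and production constraints with a shipping capacity. We give a short, self-contained proof of both results, with the same guarantees and running time bounds. We describe a policy by the distribution of the set it selects, so that prices can be read off a linear program as conditional probabilities. For production constraints we then sort the prices, posting the low ones when few items have been sold. Sorting preserves welfare and feasibility and creates negative dependence, so no structural theory of optimal policies is needed.

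## 1. Introduction

A seller with limited capacity meets buyers one at a time and must accept or refuse each before seeing the next. Values are independent and their distributions are known. How much welfare can the seller collect? Prophet inequalities compare her with someone who sees all values in advance. They guarantee half of that benchmark for a single item [8] and for any matroid [7], and this is tight.

Anari, Niazadeh, Saberi and Shameli [2] compare her instead with the *optimum online policy*, which solves a dynamic program of exponential size. They show that for two families of laminar constraints, a polynomial-time seller can come arbitrarily close to it. This paper gives a simpler proof of their theorems.

### 1.1. Our contribution

We prove the following for $n$ buyers.

> **Main Results (due to [2]).** *For every $\epsilon\in(0,\frac12]$, there is an adaptive pricing policy with randomized tie-breaking that earns a $1-O(\epsilon)$ fraction of the optimum online welfare. It can be computed in time polynomial in the input size and in*
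>
> - *$n^{(2\ln(L/\epsilon)/\epsilon^2)^L}$, for laminar matroids of depth $L$ (Theorem 1);*
> - *$n^{2\ln(2/\epsilon)/\epsilon^2}$, for the production constrained problem (Theorem 2).*

We keep the outer plan of [2]: mark bins as small or large, enforce small capacities exactly and large ones in expectation with some slack, and finish with a Chernoff bound. The level-by-level marking in Theorem 1 is also theirs. We replace the machinery inside this plan, and the larger saving is in Theorem 2.

### 1.2. Overview of the techniques

**Policies as distributions over sets.** The linear program of [2] encodes the state transitions of a dynamic program. An induction rounds its solution to a policy, and an exchange argument turns that policy into prices. Our unknown is simply a distribution over feasible sets. Every such distribution is realized by posted prices, and no policy with the same distribution earns more (Proposition 1). This one fact gives the relaxation, the rounding and the prices for both theorems.

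**Sorting the prices.** The hardest step in [2] is to show that the number of sales of each product is concentrated. The argument there studies the *optimal* policy. It uses Lagrangian duality, a perturbation to non-atomic distributions, a case analysis proving concavity of the value function, and a martingale inequality.

We use none of these. Given *any* pricing policy, we keep the distribution of the price that each buyer sees, but pair low prices with low sales counts. Welfare is unchanged, and negative dependence holds by construction. Only the production constraints need checking, and they follow from a one-step inequality (Lemma 3).

### 1.3. Further related work

The closest later work is by DeHaan and Pashkovich [3], who extend the PTAS to laminar matroids whose arrival order is "left-to-right" or close to it. They use the linear program of [2], pass to non-atomic distributions, and prove an exponential moment bound by analyzing optimal policies. Our condition (C1) with $r=1$ is the same bound, and like them we impose large production constraints only in expectation. We do not reprove their more general theorem. Approximating the optimum online policy within some constant factor is PSPACE-hard for graphic matroids [3] and for matchings [9].

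Favoring the sample paths with the fewest sales is the idea behind Alaei's magician [1]. Jiang, Ma and Zhang [6] proved by LP duality that this rule is optimal for $k$-unit contention resolution. Lemma 3 is a version of that principle for arbitrary price distributions, and we apply it to repair a given policy. The value curves $R_t$ below are standard in expected relaxations [1, 2, 4], and combining slack with a Chernoff bound goes back at least to [5].

### 1.4. Organization

Section 2 develops the relaxation and the algorithm, and treats constant depth. Section 3 adds sorting and treats production constraints. Section 4 concludes. The only outside result we use is that linear programs can be solved in polynomial time.

## 2. Laminar Matroid Bayesian Online Selection

### 2.1. Problem description

Buyers $1,\dots,n$ arrive in this order. Their values $v_t\ge0$ are independent and are revealed on arrival. The distributions are known and have finite support; Section 3.4 removes the latter assumption.

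We are given a laminar family of nonempty *bins* $B\subseteq[n]$, meaning that any two bins are nested or disjoint. Each bin has an integer capacity $k_B\ge0$. A set $S$ is *feasible* if $|S\cap B|\le k_B$ for every bin. The family has *depth* at most $L$ if no buyer lies in more than $L$ bins. An online policy irrevocably selects a feasible set, and its *welfare* is the expected sum of the selected values. Let $\mathrm{OPT}$ be the largest welfare of an online policy.

We measure prices in quantiles. Write $v_t=g_t(u_t)$, where $g_t$ is nonincreasing and the $u_t$ are independent and uniform on $(0,1]$. The seller can generate $u_t$ from $v_t$ with a private coin. To *offer* $q\in[0,1]$ is to sell exactly when $u_t\le q$. This amounts to posting the price $g_t(q)$ with randomized tie-breaking, or an infinite price if $q=0$. Thus a larger offer means a lower price.

The offer $q$ sells with probability $q$ and has expected welfare

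$$R_t(q)=\int_0^q g_t(u)\,du .$$

The *value curve* $R_t$ is nondecreasing, concave and piecewise linear, with one piece per support point. Since $g_t$ is nonincreasing, no rule that selects buyer $t$ with probability $q$ collects more than $R_t(q)$. A *pricing policy* chooses each offer $q_t$ using only earlier answers and private coins.

### 2.2. Sketch of our approach

1. We express the welfare of a policy through the law of the set it selects.
2. We split the buyers into blocks with few feasible subsets, and choose a law for each block by linear programming.
3. We run the blocks independently and bound the welfare lost at the remaining bins.

### 2.3. Policies as distributions over sets

Let $\mu$ be a distribution on subsets of some $A\subseteq[n]$. For $S\sim\mu$, define

$$q_t=\mathbb P\big[\,t\in S\;\big|\;S\cap[t-1]\,\big],\qquad W(\mu)=\sum_{t\in A}\mathbb E\,R_t(q_t).$$

**Proposition 1.**

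*(a) Some pricing policy on $A$ sells a set with law $\mu$ and has welfare $W(\mu)$.*

*(b) If an online policy on $[n]$ selects $T$, and $T\cap A$ has law $\mu$, then its welfare from $A$ is at most $W(\mu)$.*

*Proof.* (a) Having sold the set $H$, offer buyer $t$ the number $\mathbb P[t\in S\mid S\cap[t-1]=H]$, or $0$ if the condition has probability zero. By the chain rule, the final set has law $\mu$. Buyer $t$ contributes $\mathbb E R_t(q_t)$.

(b) Condition on $T\cap A\cap[t-1]$. This does not change the law of $v_t$, and $t$ is now selected with probability $q_t$. Her conditional contribution is therefore at most $R_t(q_t)$. ∎

The function $W$ can be maximized by linear programming. Write $R_t(q)=\min_i(\alpha_{ti}+\beta_{ti}q)$. For $t\in A$ and $H\subseteq A\cap[t-1]$, put

$$a_{t,H}=\mu\{S:S\cap[t-1]=H\},\qquad b_{t,H}=\mu\{S:S\cap[t]=H\cup\{t\}\}.$$

The history $H$ has probability $a_{t,H}$ and leads to the offer $b_{t,H}/a_{t,H}$. Hence

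$$W(\mu)=\sum_{t,H}\min_i\big(\alpha_{ti}\,a_{t,H}+\beta_{ti}\,b_{t,H}\big),\tag{1}$$

which is a sum of minima of linear functions of $\mu$.

### 2.4. The relaxation and the algorithm

Fix $\epsilon\in(0,\frac12]$, and suppose that some bins have been marked *small*. The *blocks* are the maximal small bins, together with a singleton for each buyer who lies in no small bin. They partition $[n]$. A bin is *large* if it is not contained in a block. A large bin is not small, and by laminarity it is a union of blocks.

Our relaxation chooses, for each block $A$, a distribution $\mu_A$ on the feasible subsets of $A$:

$$\text{maximize }\sum_A W(\mu_A)\quad\text{subject to}\quad\sum_{A\subseteq B}\mathbb E_{S\sim\mu_A}|S|\le(1-\epsilon)k_B\ \text{ for all large }B.\tag{LP}$$

With one extra variable for each minimum in (1), this is a linear program; only feasible $H$ need be included. If feasible subsets of blocks have at most $s$ elements, each block has at most $(n+1)^s$ of them. Then (LP) can be solved in time polynomial in the input size and $n^s$.

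**Algorithm 1.**

1. Solve (LP). Give each block $A$ the pricing policy of Proposition 1(a) for $\mu_A$.
2. Run the block policies independently, and call their sales *tentative*. Serve a buyer if she receives a tentative sale and adding her keeps the served set feasible. Each block policy proceeds as if all its tentative sales had gone through.

The served set is always feasible. The algorithm can also be run purely with prices. When buyer $t$ cannot be added, post an infinite price and give her block policy a coin of bias $q_t$ in place of her answer.

**Proposition 2.** *The block policies and their offers $q_t$ have the following properties.*

- **(P1)** *Each block policy sells a feasible set with probability one.*
- **(P2)** $\sum_t\mathbb E R_t(q_t)\ge(1-\epsilon)\mathrm{OPT}$.
- **(P3)** $\sum_{t\in B}\mathbb E q_t\le(1-\epsilon)k_B$ *for every large bin $B$.*

*Proof.* Run an optimum online policy with probability $1-\epsilon$, and otherwise select nobody. The laws of the resulting selections in the blocks are feasible for (LP). By Proposition 1(b), their objective value is at least $(1-\epsilon)\mathrm{OPT}$. Now apply Proposition 1(a) to an optimal solution of (LP). ∎

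### 2.5. Marking and concentration for constant depth

For an integer $L\ge1$, set

$$D=\frac{2\ln(L/\epsilon)}{\epsilon^2}>1.$$

Say that a bin $B$ *refuses* $t\in B$ if $t$ receives a tentative sale when $k_B$ buyers of $B$ have already been served. Let

$$\ell(t,B)=\mathbb E\big[v_t\,\mathbf 1\{B\text{ refuses }t\}\big].$$

A tentative sale is lost only if some bin refuses it. By (P1), a bin inside a block never does. The next lemma handles large bins, for any independent block pricing policies that satisfy (P3).

**Lemma 1.** *Let $t$ lie in a large bin $B$, and let $0<r\le k_B/D$. For each block $A\subseteq B$, let $N_A$ count its tentative sales before time $t$, and put $Z_A=(1+\epsilon)^{N_A/r}$. Suppose that*

- **(C1)** $\mathbb E Z_A\le\exp(\epsilon\,\mathbb E N_A/r)$ *for every block $A\subseteq B$;*
- **(C2)** $\mathbb E[R_t(q_t)Z_A]\le2\,\mathbb E[R_t(q_t)]\,\mathbb E Z_A$ *for the block $A$ containing $t$.*

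*Then $\ell(t,B)\le\frac{2\epsilon}{L}\,\mathbb E R_t(q_t)$.*

*Proof.* A refusal requires $u_t\le q_t$ and $\sum_A N_A\ge k_B$. The offer and the counts are jointly independent of $u_t$, so

$$\ell(t,B)\le\mathbb E\Big[R_t(q_t)\,\mathbf 1\Big\{\sum_AN_A\ge k_B\Big\}\Big]\le(1+\epsilon)^{-k_B/r}\;\mathbb E\Big[R_t(q_t)\prod_AZ_A\Big].$$

The blocks are independent, and (P3) gives $\sum_A\mathbb E N_A\le(1-\epsilon)k_B$. By (C1) and (C2), the right side is therefore at most

$$2\,\mathbb E[R_t(q_t)]\,\exp\Big(\frac{k_B}{r}\big(\epsilon(1-\epsilon)-\ln(1+\epsilon)\big)\Big).$$

Since $\ln(1+\epsilon)\ge\epsilon-\epsilon^2/2$, the exponential is at most $e^{-D\epsilon^2/2}=\epsilon/L$. ∎

Let the *height* $h(B)\ge1$ be the number of bins in a longest strictly decreasing chain that starts at $B$.

**Theorem 1.** *Suppose the family has depth at most $L$, and mark $B$ small if $k_B\le D^{h(B)}$. Then Algorithm 1 has welfare at least $(1-3\epsilon)\mathrm{OPT}$. It runs in time polynomial in the input size and $n^{D^L}$.*

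*Proof.* Heights are at most $L$, so feasible subsets of blocks have at most $D^L$ elements. This gives the running time.

Let $t$ lie in a large bin $B$, and take $r=D^{h(B)-1}$. Since $B$ is not small, $r\le k_B/D$. Each block $A\subseteq B$ is a singleton or a small bin of lower height, so $N_A\le r$. By convexity of $y\mapsto(1+\epsilon)^y$ on $[0,1]$,

$$1\le Z_A\le1+\epsilon N_A/r\le2 .$$

This implies both (C1) and (C2). Each buyer lies in at most $L$ bins, so by Lemma 1 and (P2) the welfare is at least

$$(1-2\epsilon)\sum_t\mathbb E R_t(q_t)\ge(1-3\epsilon)\,\mathrm{OPT}.\qquad∎$$

## 3. Beyond Constant Depth: The Production Constrained Problem

### 3.1. Problem description

Each buyer now wants one unit of a known product type. Let $k_t$ be the total number of units of buyer $t$'s type produced by the time she arrives. These numbers are known, and they are nondecreasing along the buyers of each type. Let $B_t$ be the set of buyers of $t$'s type up to and including $t$. A set $S$ is feasible if

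$$|S\cap B_t|\le k_t\ \text{ for all }t\quad\text{(production)},\qquad |S|\le K\quad\text{(shipping)}.$$

The bins $B_t$ and $[n]$ form a laminar family of unbounded depth. Still, only two bins matter to each buyer. A later bin $B_{t'}$ of $t$'s type contains the same buyers before time $t$ as $B_t$ does, and its capacity is no smaller. Therefore:

$$\text{if any bin refuses }t,\text{ then }B_t\text{ or }[n]\text{ refuses }t.\tag{2}$$

### 3.2. A polynomial-time approximation scheme

Consider a pricing policy on one block, and number the buyers of the block $1,\dots,m$. Let $C_t$ count the sales to the first $t$ of them. Call the policy *sorted* if a smaller count never leads to a smaller offer. That is, for every $t$ and any two outcomes $(j,q)$ and $(j',q')$ of $(C_{t-1},q_t)$ that have positive probability,

$$j<j'\ \Longrightarrow\ q\ge q'.$$

**Sorting a policy.** Given the laws of the offers $q_t$ of a block policy, we define new offers $q_t^*$, with counts $C_t^*$, in order of arrival. Suppose the law of $C^*_{t-1}$ is known.

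1. Lay out the values of $C^*_{t-1}$ along $[0,1]$ in increasing order, giving each an interval whose length is its probability.
2. Lay out the values of $q_t$ along $[0,1]$ in the same way, but in decreasing order.
3. On seeing $C^*_{t-1}=j$, draw a uniform point in the interval of $j$, and offer the value of $q_t$ that lies at this point.

The new policy is sorted. Unconditionally, the point is uniform on $[0,1]$, so

$$q_t^*\text{ has the same law as }q_t.\tag{3}$$

The joint law of $(C^*_{t-1},q^*_t)$ is the table of overlap lengths of the two layouts, and it determines the law of $C_t^*$. If $\Delta$ is a common denominator of all offers and their probabilities, then $\Delta^{t+1}$ is one for all numbers at step $t$. Sorting therefore takes time polynomial in the size of (LP).

**Algorithm 2.** Take $L=2$, so that $D=2\ln(2/\epsilon)/\epsilon^2$. Mark a bin small if its capacity is at most $D$. Run Algorithm 1, with one change: if $K>D$, sort every block policy before step 2.

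**Theorem 2.** *For the production constrained problem, Algorithm 2 has welfare at least $(1-3\epsilon)\mathrm{OPT}$. It runs in time polynomial in the input size and $n^{2\ln(2/\epsilon)/\epsilon^2}$.*

### 3.3. Analysis of the algorithm (proof of Theorem 2)

We first show that sorting creates negative dependence.

**Lemma 2.** *Sorted block policies satisfy (C1) and (C2) with $r=1$.*

*Proof.* Put $z=1+\epsilon$, and let $f$ be nondecreasing. For two independent copies $(j,q)$ and $(j',q')$ of $(C_{t-1},q_t)$, sortedness gives $(f(q)-f(q'))(z^j-z^{j'})\le0$. Taking expectations yields Chebyshev's sum inequality,

$$\mathbb E\big[f(q_t)\,z^{C_{t-1}}\big]\le\mathbb E f(q_t)\;\mathbb E z^{C_{t-1}}.$$

The choice $f=R_t$ gives (C2). The choice $f(q)=1+\epsilon q$ gives

$$\mathbb E z^{C_t}=\mathbb E\big[(1+\epsilon q_t)\,z^{C_{t-1}}\big]\le e^{\epsilon\,\mathbb E q_t}\;\mathbb E z^{C_{t-1}}.$$

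By induction, $\mathbb E z^{C_t}\le e^{\epsilon\,\mathbb E C_t}$ for all $t$, which is (C1). ∎

Next we show that sorting cannot push the count above its original range. Write $x^+=\max(x,0)$.

**Lemma 3.** *For every $t$ and every integer $c$, we have $\mathbb E(C_t^*-c)^+\le\mathbb E(C_t-c)^+$.*

*Proof.* For any pricing policy, write $\Phi_t(c)=\mathbb E(C_t-c)^+$. Fix $t\ge1$ and $c$, and let $I=\mathbf 1\{C_{t-1}\ge c\}$. One more sale raises $(C_{t-1}-c)^+$ by exactly $I$, so

$$\Phi_t(c)=\Phi_{t-1}(c)+\mathbb E[q_tI],\qquad \mathbb E I=\Phi_{t-1}(c-1)-\Phi_{t-1}(c).$$

For every $\theta\in[0,1]$ we have $q_tI\ge\theta I-(\theta-q_t)^+$. Hence

$$\Phi_t(c)\ \ge\ (1-\theta)\,\Phi_{t-1}(c)+\theta\,\Phi_{t-1}(c-1)-\mathbb E(\theta-q_t)^+.\tag{4}$$

Equality holds if $q_t\le\theta$ whenever $I=1$ and $q_t\ge\theta$ whenever $I=0$. The sorted policy has such a $\theta$: take the largest offer it makes when $I=1$, or $0$ if that event has probability zero.

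We now induct on $t$, starting from $C_0^*=C_0=0$. Apply (4) to both policies with this same $\theta$. By (3), the last term is the same for both. By induction, the other two terms on the right are no larger for the sorted policy. Since (4) is an equality for the sorted policy, the claim follows. ∎

*Proof of Theorem 2.* Feasible subsets of blocks have at most $D$ elements, which gives the running time. If $K\le D$, then $[n]$ is the only block. Nobody is refused, and (P2) gives the result.

Let $K>D$. Each block $A$ is then a singleton or a bin $B_s$ with $k_s\le D$. Every large bin has capacity above $D$. Thus $S\subseteq A$ is feasible exactly when $|S\cap[t]|\le k_t$ for all $t\in A$.

The original block policy meets these conditions with probability one. Apply Lemma 3 at each buyer $t\in A$ with $c=k_t$. The right side is zero, so the sorted policy meets the conditions as well. Hence sorting preserves (P1). It also preserves (P2) and (P3), which depend only on the laws of the individual offers.

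By Lemma 2, we may apply Lemma 1 with $r=1$ to every large bin. Since $L=2$, this gives $\ell(t,B)\le\epsilon\,\mathbb E R_t(q_t)$. By (2), the welfare lost at buyer $t$ is at most

$$\ell(t,B_t)+\ell(t,[n])\le2\epsilon\,\mathbb E R_t(q_t).$$

Summing over $t$ and using (P2), the welfare is at least $(1-2\epsilon)(1-\epsilon)\mathrm{OPT}\ge(1-3\epsilon)\mathrm{OPT}$. ∎

### 3.4. Discussion: general value distributions

The production model of [2] also allows non-atomic distributions. We used finite support only to make (LP) a finite linear program. Both theorems extend to arbitrary distributions with finite means, with factor $1-4\epsilon$, provided that we can evaluate $R_t$ and post the price for a given quantile.

Let $M=\lceil n^2/\epsilon\rceil$, and let $\widehat R_t$ interpolate $R_t$ linearly between multiples of $1/M$. This is the value curve of a distribution with at most $M$ atoms. Compute the policy for the curves $\widehat R_t$, and make the same offers to the true buyers. The law of the offers and sales is unchanged, and $R_t\ge\widehat R_t$ by concavity, so the welfare does not decrease.

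It remains to show that the optimum for the curves $\widehat R_t$ is at least $(1-\epsilon)\mathrm{OPT}$. Proposition 1 with $A=[n]$ turns an optimal policy for the true buyers into an optimal pricing policy. Round each of its offers up to a multiple of $1/M$. Zero offers stay zero, so the rounded policy is feasible, and it has the same welfare under $R_t$ and $\widehat R_t$.

On the same quantiles $u_t$, the two policies sell different sets with probability at most $n/M$. Until they differ, rounding only increases the offers. The loss at buyer $t$ is therefore at most $(n/M)R_t(1)$, and it is zero if $\{t\}$ is infeasible. If $\{t\}$ is feasible, then $R_t(1)\le\mathrm{OPT}$. The total loss is at most $(n^2/M)\mathrm{OPT}\le\epsilon\,\mathrm{OPT}$.

## 4. Conclusion

Both approximation schemes of [2] follow from one linear program over distributions of feasible sets and one Chernoff bound. At constant depth, the bound applies because blocks are small compared with the large bins that contain them. Under production constraints, it applies because any block policy can be sorted at no cost. Sorting controls only the number of sales in initial segments of a block, so this argument does not settle laminar matroids of arbitrary depth with arbitrary arrival order.
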